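\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\dv}{\mathrm{div}}

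\numberwithin{equation}{section}

\title[Finite generation via the summation formula]{Higher rank finite generation via the summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Xu and Zhuang that the graded ring of a valuation computing the stability threshold $\delta$ of an $n$-dimensional log Fano pair is finitely generated when $\delta<\frac{n+1}{n}$. The main tool is the summation formula for multiplier ideals, a consequence of Kawamata--Viehweg vanishing. The same formula shows that the valuation is quasi-monomial. The minimal model program enters once, through the finite generation of a multi-section ring on a variety of Fano type. We construct no degenerations and no dlt models, and we use neither the ACC theorems nor the boundedness of complements or of Fano varieties.
\end{abstract}

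\maketitle

\section{Introduction}

The K-stability of a log Fano pair is measured by its stability threshold, an infimum over the space of valuations (see \cite{Xu25} for an account of the theory). A valuation attaining this infimum need not be divisorial. To obtain a degeneration of the pair from it, one has to know that its associated graded ring is finitely generated, and in rational rank at least two this is not a direct consequence of \cite{BCHM}.

The problem was solved by Liu, Xu and Zhuang. The purpose of this paper is to give a simpler proof of their theorem \cite[Theorem 1.1]{LXZ}.

\begin{thm}[=Theorem \ref{t-fg}, Higher Rank Finite Generation]\label{t-main}
Let $(X,\Delta)$ be an $n$-dimensional log Fano pair with $\delta(X,\Delta)<\frac{n+1}{n}$. Fix a positive integer $r$ with $r(K_X+\Delta)$ Cartier, and put $R=\bigoplus_{m\ge 0}H^0(X,-mr(K_X+\Delta))$. If a valuation $v$ computes $\delta(X,\Delta)$, then $\gr_vR$ is finitely generated.
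\end{thm}

\subsection{Consequences and earlier work}

As explained in \cite{LXZ}, Theorem \ref{t-main} completes the proofs that K-stability agrees with uniform K-stability, that K-moduli spaces are projective, and that the Yau--Tian--Donaldson conjecture holds for singular Fano varieties. The link to these applications is the following consequence, also from \cite{LXZ}, which our argument gives in a few lines.

\begin{cor}[see Corollary \ref{c-div}]
In the situation of Theorem \ref{t-main}, there is also a divisorial valuation computing $\delta(X,\Delta)$.
\end{cor}

\begin{rem}
The earlier proofs of Theorem \ref{t-main} have three steps. First, $v$ is quasi-monomial by \cite{BJ20,Xu20}, which rests on the boundedness of complements \cite{Bir19}. Second, $v$ is a monomial lc place of a special complement. This is shown in \cite{LXZ} by Diophantine approximation, the minimal model program (MMP) and the ACC theorems of \cite{HMX14}. Third, such lc places have finitely generated graded rings.

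We know of three arguments for the last step. The one in \cite{LXZ} estimates the $\alpha$-invariants of nearby divisorial degenerations and applies the boundedness theorem of \cite{Jia20}. Xu and Zhuang \cite{XZ25}, following \cite{Xu21}, construct a qdlt model of Fano type and study a degeneration over a higher dimensional base. Chen \cite{Che25} starts from such a model and proves that the extended Rees algebra is flat with integral central fiber, by examining Koszul complexes on a semiample model in each degree. The results of \cite{XZ25,Che25} also cover local situations, which we do not treat.

Chen's argument is the simplest of these and the closest to ours: it too obtains $\gr_vR$ as a quotient of a multigraded Rees algebra by means of a vanishing theorem. The proof below replaces all three steps. It needs no qdlt model, no flatness and no information on the central fiber.
\end{rem}

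\begin{rem}
Several ideas are borrowed. The summation formula is due to Musta\c{t}\u{a}, Takagi and Jow--Miller \cite{Mus02,Tak06,JoM08}, and was brought into K-stability in \cite{XZ21}. The use of basis type divisors that contain a prescribed divisor, which accounts for the constant $\frac{n+1}{n}$, comes from \cite{AZ22} and \cite[Section 3.1]{LXZ}. The comparison of $v$ with a combination of nearby valuations appears in \cite{Xu21} and \cite[Section 4.1]{LXZ}. The approximation by finitely generated subalgebras is that of \cite{LM09,KK12}.

Quasi-monomiality of $v$ (Theorem \ref{t-qm}) is known, as recalled above, and a reader willing to quote it can skip Section \ref{ss-qm}. We include a direct proof to remove the dependence on \cite{Bir19}. The statement is related to the Jonsson--Musta\c{t}\u{a} conjecture \cite{JM12}, a proof of which is announced in the recent preprint \cite{ZV26}. We do not use that preprint and have not compared the methods, and we claim no priority for Section \ref{ss-qm}.
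\end{rem}

\subsection{Outline of the proof of Theorem \ref{t-main}}

Write $A$ for the log discrepancy and normalize $A(v)=1$. We use the summation formula in the following form. Suppose that a section $s$ satisfies $A(u)+u(s)\ge \min_ju(D_j)$ for all valuations $u$, where the $D_j$ are effective divisors of suitably small degree. Then $s$ is a sum of sections, each of which satisfies the same inequality for a single convex combination of the $D_j$.

Once $v$ is known to be quasi-monomial, we construct effective divisors $B_j\sim_\bR -b_j(K_X+\Delta)$, finitely many in number, with $b_j<1$ and $v(B_j)=1$, such that
\[
\min_ju(B_j)\le (1-\theta)A(u)+\theta\,\frac{u(s)}{v(s)}
\]
for all small $\theta\ge 0$, all valuations $u$ and all sections $s$ with $v(s)>0$. They are small modifications of a limit of basis type divisors. To make sense of the limit, we choose bases that consist mostly of monomials in finitely many fixed sections.

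Next we write the weight vector of $v$ as a sum of the weight vectors of divisorial valuations $w_1,\dots,w_l$, chosen in a cone around $v$ on which the functions $u\mapsto u(B_j)$ are linear. Put $\sigma(s)=\sum_iw_i(s)$, so that $\sigma(s)\le v(s)$. If this inequality is strict, the summation formula splits $s$ into sections on which $\sigma$ is larger and $v$ is no smaller. After finitely many splittings, $s$ is a sum of sections on which $\sigma$ is at least $v(s)$. This says that $\gr_vR$ is a quotient of the Rees algebra of $w_1,\dots,w_l$, and that algebra is finitely generated by \cite{BCHM}.

\section{Preliminaries}\label{s-prelim}

The ground field $\bk$ is algebraically closed of characteristic zero, and our terminology for pairs is that of \cite{KM98}. We fix a \emph{log Fano pair} $(X,\Delta)$ of dimension $n$. Thus $X$ is projective, $\Delta$ is an effective $\bQ$-divisor, $(X,\Delta)$ is klt and $L:=-(K_X+\Delta)$ is ample. We also fix $r>0$ with $rL$ Cartier, and set $R_m=H^0(X,mrL)$, $N_m=\dim R_m$ and $R=\bigoplus_{m\ge0}R_m$. A \emph{section} means a nonzero element of some $R_m$.

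\subsection{Valuations}\label{ss-val}

Let $V$ be a normal variety and $\Delta_V$ a $\bQ$-divisor, not necessarily effective, with $K_V+\Delta_V$ $\bQ$-Cartier. We write $\Val_V^\circ$ for the set of nontrivial real valuations of $K(V)/\bk$ that have a center on $V$ and finite log discrepancy $A_{V,\Delta_V}$. We abbreviate $A_{X,\Delta}$ to $A$; it is positive on $\Val_X^\circ$. We use the following standard facts from \cite[Sections 3 and 5]{JM12}.

\begin{enumerate}
\item[(V1)] If $\mu\colon W\to V$ is a resolution and $K_W+\Delta_W=\mu^*(K_V+\Delta_V)$, then $A_{V,\Delta_V}(u)=A_W(u)-u(\Delta_W)$. If $\Theta$ is a $\bQ$-divisor on $W$ with simple normal crossing (SNC) support and coefficients less than one, then $A_W(u)>u(\Theta)$ for all $u\in\Val_V^\circ$.
\item[(V2)] (Izumi's inequality) If $W$ is smooth and $u$ has center $\eta\in W$, then $u(f)\le A_W(u)\,\ord_\eta(f)$ for all $f\in\cO_{W,\eta}$.
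\item[(V3)] Let $v\in\Val_X^\circ$ have rational rank $\rho$ and residue field $k(v)$. Then $\rho+\mathrm{tr.deg}_\bk k(v)\le n$, with equality exactly when $v$ is \emph{quasi-monomial}. In that case there are a projective log resolution $\pi\colon Y\to X$ and prime divisors $E_1,\dots,E_\rho$, with $\sum E_i+\Ex(\pi)+\pi^{-1}_*\Delta$ of SNC support, such that $v$ is monomial at the generic point of a component $Z$ of $\bigcap E_i$, and the weights $\alpha_i=v(E_i)>0$ are linearly independent over $\bQ$. Moreover $k(v)=K(Z)$.
\end{enumerate}

In (V3) we always arrange that $Z=\bigcap E_i$, by blowing up the other components. For $\gamma\in\bR^\rho_{>0}$, let $v_\gamma$ be the monomial valuation along $Z$ with weights $\gamma$, so that $v=v_\alpha$. It is divisorial when $\gamma$ is proportional to a rational vector. The function $\gamma\mapsto A(v_\gamma)$ is linear. For a section $s$, the function $\gamma\mapsto v_\gamma(s)$ is the minimum of finitely many integral linear forms. Hence it is superadditive. It is also linear near $\alpha$, because $\alpha$ lies on no rational hyperplane through the origin.

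For $v\in\Val_X^\circ$ we put $\cF_v^\lambda R_m=\{s\in R_m\mid v(s)\ge\lambda\}$ and
\[
\gr_vR=\bigoplus_{m,\lambda}\gr_v^\lambda R_m,\qquad \gr^\lambda_vR_m=\cF_v^\lambda R_m/\cF_v^{>\lambda}R_m .
\]
This ring is a domain. The \emph{initial form} $\bar s$ of a section $s\in R_m$ is its class in $\gr_v^{v(s)}R_m$. Note that a valuation takes at most $N_m$ values on $R_m\setminus\{0\}$.

\subsection{Stability thresholds}

Let $\cP$ be the cone of $\bR$-divisors $\sum c_i\,\dv(s_i)$, where the sum is finite, the $s_i$ are sections and $c_i\in\bR_{\ge0}$. The \emph{degree} of $D\in\cP$ is defined by $D\sim_\bR(\deg D)L$.

An \emph{$m$-basis type divisor} is $\frac1{mrN_m}\sum_i\dv(s_i)$ for a basis $(s_i)$ of $R_m$; it has degree one. For $u\in\Val_X^\circ$, let $S_m(u)$ be the maximum of $u(D)$ over all such divisors $D$. The maximum is attained when the basis is \emph{compatible} with $u$, that is, when its initial forms with respect to $u$ are linearly independent. Let $\delta_m$ be the infimum of $\lct(X,\Delta;D)$ over the same divisors.

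\begin{thm}[\cite{BJ20}; see \cite{Xu25} for pairs]\label{t-BJ}
For $u\in\Val_X^\circ$, the limit $S(u)=\lim_mS_m(u)$ exists, and there is a constant $T(u)<\infty$ with $u(D)\le T(u)\deg D$ for all $D\in\cP$. Moreover,
\[
\lim_{m\to\infty}\delta_m=\inf_{u\in\Val_X^\circ}\frac{A(u)}{S(u)}.
\]
\end{thm}

This number is the \emph{stability threshold} $\delta=\delta(X,\Delta)$. A valuation $v\in\Val_X^\circ$ \emph{computes} it if $A(v)=\delta S(v)$.

\subsection{The summation formula}

Let $(V,\Delta_V)$ be as in Section \ref{ss-val}. For $\bQ$-Cartier $\bQ$-divisors $D_1,\dots,D_k$ on $V$, define the vector space
\[
J(D_1,\dots,D_k)=\{f\in K(V)\mid u(f)+A_{V,\Delta_V}(u)>\min_ju(D_j)\ \text{ for all }u\in\Val_V^\circ\}.
\]
The next lemma is a form of the summation formula of \cite{Mus02,Tak06,JoM08}. Since we need it for global sections and for non-effective divisors, we give the proof.

\begin{lem}\label{l-sum}
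Assume that $V$ is affine, or that $V$ is projective and every $-(K_V+\Delta_V+D_j)$ is ample. Then
\[
J(D_1,\dots,D_k)=\sum_DJ(D),
\]
where $D$ runs over the rational convex combinations of $D_1,\dots,D_k$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Choose a projective log resolution $\mu\colon W\to V$ of all the data that also principalizes the fractional ideals $\cO_V(-aD_i)+\cO_V(-aD_j)$, where $a$ is sufficiently divisible. Put $\Theta_j=\Delta_W+\mu^*D_j$. Near each point of $W$, the divisors $\Theta_j$ are totally ordered. If $V$ is affine, ``nef and big'' below is meant over $V$.

For a $\bQ$-divisor $\Theta$ on $W$ with SNC support we have
\begin{equation}\label{e-round}
H^0(W,-\lfloor\Theta\rfloor)=\{f\mid u(f)+A_W(u)>u(\Theta)\text{ for all }u\in\Val_V^\circ\}.
\end{equation}
One inclusion follows from (V1), and the other from testing the prime divisors of $W$. If $-(K_W+\Theta)$ is nef and big, then $H^1(W,-\lfloor\Theta\rfloor)=0$ by Kawamata--Viehweg vanishing \cite[Section 9.1.C]{Laz04}.

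Let $\Theta'$ be the coefficientwise minimum of $\Theta_1,\dots,\Theta_{k-1}$. We have $\Theta'\le\Theta_j$ for all $j<k$, and near each point equality holds for some $j$. Hence $-(K_W+\Theta')$ is nef and big, and $u(\Theta')=\min_{j<k}u(\Theta_j)$. Write $\Theta'=F+P$ and $\Theta_k=F+Q$, where $P,Q\ge0$ have disjoint supports. For rational numbers $0\le x\le y\le1$ set
\[
\cL_{x,y}=\cO_W(-\lfloor F+xP+(1-y)Q\rfloor).
\]
For $x\le c\le y$, the sequence
\[
0\to\cL_{c,c}\to\cL_{x,c}\oplus\cL_{c,y}\to\cL_{x,y}\to0
\]
is exact. Indeed, away from $Q$ we have $\cL_{c,c}=\cL_{c,y}$ and $\cL_{x,c}=\cL_{x,y}$, and the situation away from $P$ is symmetric. As $F+cP+(1-c)Q=c\Theta'+(1-c)\Theta_k$, we have $H^1(\cL_{c,c})=0$. Therefore $H^0(\cL_{x,y})=H^0(\cL_{x,c})+H^0(\cL_{c,y})$.

Subdivide $[0,1]$ at the finitely many $c$ for which a component of $P+Q$ has integral coefficient in $F+cP+(1-c)Q$. For each resulting interval $[x,y]$ we have $\cL_{x,y}=\cL_{c,c}$ whenever $x<c<y$. Thus $H^0(\cL_{0,1})=\sum_cH^0(\cL_{c,c})$. By \eqref{e-round} this reads
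\[
J(D_1,\dots,D_k)=\sum_{c\in[0,1]\cap\bQ}J\big(cD_1+(1-c)D_k,\dots,cD_{k-1}+(1-c)D_k\big),
\]
and the induction hypothesis applies to each summand.
\end{proof}

On $X$ it is convenient to allow real coefficients and weak inequalities.

\begin{cor}\label{c-sum}
Let $s\in R_m$ be a section, $m\ge0$, and let $D_1,\dots,D_k\in\cP$ have degree at most $mr+1$. Assume that $\min_ju(D_j)\le A(u)+u(s)$ for all $u\in\Val_X^\circ$. Then $s$ is a finite sum of sections $s'\in R_m$, each of which satisfies
\[
u(D')\le A(u)+u(s')\quad\text{for all }u\in\Val_X^\circ
\]
for some convex combination $D'$ of the $D_j$, depending on $s'$.
\end{cor}

\begin{proof}
For an effective $\bQ$-Cartier $\bQ$-divisor $D$, put $R_m(D)=s\cdot J(D-\dv(s))$. This is the space of rational sections $s'$ of $mrL$ with $u(s')+A(u)>u(D)$ for all $u$. It lies in $R_m$, because prime divisors on $X$ have log discrepancy at most one.

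Write $D_j=\sum_ic_{ij}\,\dv(f_i)$ with $c_{ij}\ge0$. For $l\ge1$, define $D_j^{(l)}$ by replacing $c_{ij}$ with a rational number in $[0,(1-\frac1l)c_{ij}]$ that tends to $c_{ij}$ as $l\to\infty$. Lemma \ref{l-sum} applies to the divisors $D_j^{(l)}-\dv(s)$ and the function $1$. It gives
\[
s\in\sum_\lambda R_m\Big(\sum_j\lambda_jD^{(l)}_j\Big),
\]
with $\lambda$ in the standard simplex. By \eqref{e-round} on a fixed log resolution, only finitely many subspaces of $R_m$ occur here as $l$ and $\lambda$ vary. Along a subsequence, the set of subspaces that occur is therefore independent of $l$. Each member of this set has the form $R_m(\sum_j\lambda_j^{(l)}D_j^{(l)})$ for every $l$ in the subsequence. If $\lambda$ is a limit point of the $\lambda^{(l)}$, then its elements satisfy the required inequality with $D'=\sum_j\lambda_jD_j$.
\end{proof}

\subsection{Finitely generated algebras}

Our only use of the MMP is the following standard consequence of \cite{BCHM}.

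\begin{thm}\label{t-BCHM}
Let $(X,\Delta')$ be a log Fano pair and let $F_1,\dots,F_l$ be distinct prime divisors over $X$ with $A_{X,\Delta'}(F_i)<1$. Then the algebra
\[
\cR=\bigoplus_{(m,a)\in\bN\times\bN^l}\cR_{m,a},\qquad \cR_{m,a}=\{s\in R_m\mid \ord_{F_i}(s)\ge a_i\text{ for all }i\},
\]
is finitely generated.
\end{thm}

\begin{proof}
By \cite[Corollary 1.4.3]{BCHM} there is a $\bQ$-factorial projective model $\mu\colon X'\to X$ whose exceptional divisors are the exceptional $F_i$. The crepant pullback of $(X,\Delta')$ is a klt pair with effective boundary and with nef and big anti-log-canonical class. So $X'$ is of Fano type, and it is a Mori dream space by \cite[Corollary 1.3.2]{BCHM}. Hence $\cR=\bigoplus H^0(X',mr\mu^*L-\sum a_iF_i)$ is finitely generated.
\end{proof}

We also need Khovanskii's theorem on semigroups (see \cite[Section 1]{KK12}). Let $\Lambda'$ be the semigroup generated by finitely many elements $(m_i,b_i)\in\bZ_{>0}\times\bZ^n$ that generate $\bZ^{n+1}$ as a group. Then the number of elements of $\Lambda'$ of degree $m$ is $\vol(\Omega')m^n+o(m^n)$, where $\Omega'$ is the convex hull of the points $b_i/m_i$.

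\begin{lem}\label{l-approx}
Let $v\in\Val_X^\circ$ be quasi-monomial and let $\varepsilon>0$. There are finitely many sections of positive degree whose initial forms generate a subalgebra $R'\subseteq\gr_vR$ with $\dim R'_m\ge(1-\varepsilon)N_m$ for all $m\gg0$.
\end{lem}

\begin{proof}
Compose $v$ with the valuation of $k(v)=K(Z)$ given by a smooth flag at a point of $Z$. The result is a valuation $\nu$ of $K(X)$ with residue field $\bk$, whose value group is isomorphic to $\bZ^n$. We evaluate it on sections by fixing a rational section of $rL$. The semigroup $\Lambda=\{(m,\nu(s))\mid m>0,\ 0\ne s\in R_m\}$ has exactly $N_m$ elements of degree $m$. It generates $\bZ^{n+1}$ because $L$ is ample.

Let $\Omega$ be the convex hull of $\{b/m\mid (m,b)\in\Lambda\}$, and let $c=\lim N_m/m^n$. The polytopes $\Omega'$ of the finitely generated subsemigroups $\Lambda'$ exhaust $\Omega$, so $\vol(\Omega)=\sup\vol(\Omega')\le c$. A convex set with nonempty interior and finite volume is bounded. Counting the lattice points of $m\Omega$ now gives $c\le\vol(\Omega)$. So we can choose $\Lambda'$ generating $\bZ^{n+1}$ with $\vol(\Omega')>(1-\varepsilon)c$. Take sections that realize its generators. Monomials in these sections with distinct values of $\nu$ have linearly independent initial forms, so $\dim R'_m$ is at least the number of elements of $\Lambda'$ of degree $m$.
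\end{proof}

\section{Valuations computing the stability threshold}\label{s-min}

In this section $v$ is a valuation computing $\delta$, scaled so that $A(v)=\delta S(v)=1$. We first show that $v$ is quasi-monomial. Then, assuming $\delta<\frac{n+1}{n}$, we construct the divisors $B_j$ described in the introduction.

\subsection{Quasi-monomiality}\label{ss-qm}

\begin{thm}[cf. \cite{BJ20,Xu20}]\label{t-qm}
The valuation $v$ is quasi-monomial.
\end{thm}

We use only the following property of $v$: for every $\varepsilon>0$ there is an effective $\bQ$-Cartier $\bQ$-divisor $C$ such that
\begin{equation}\label{e-almost}
(X,\Delta+C)\text{ is klt}\quad\text{and}\quad A_{X,\Delta+C}(v)<\varepsilon .
\end{equation}
To see this, take $C=c_mD_m$ for $m\gg0$, where $D_m$ is an $m$-basis type divisor compatible with $v$, and the positive rational numbers $c_m<\delta_m$ tend to $\delta$.

Choose a log resolution $\pi\colon Y\to X$ on which the center $\eta$ of $v$ has a residue field $\kappa$ over which $k(v)$ is algebraic. It suffices to resolve the indeterminacies of rational functions that lift a transcendence basis of $k(v)$. Let $(\cO,\fm)$ be the local ring of $Y$ at $\eta$. Write $K_Y+\Delta_Y=\pi^*(K_X+\Delta)$, and fix $0\ne q\in\cO$ with $\dv(q)+\Delta_Y\ge0$ near $\eta$.

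\begin{lem}\label{l-lift}
Let $g\in\cO$ and $h\in\cO[1/g]$ be nonzero, with $av(h)=v(g)$ for some integer $a>0$. Then there is $h'\in\cO$ with $v(qh-h')>v(qh)$.
\end{lem}

\begin{proof}
The function $\tau=h^a/g$ has value zero, and its residue is algebraic over $\kappa$. So there is a monic polynomial $P\in\cO[x]$ of positive degree such that $z=P(\tau)$ has $v(z)>0$. After adding an element of $\fm$ to $P$ we may assume $z\ne0$. Put
\[
D_\lambda=\tfrac1a\big(\dv(g)+\lambda\,\dv(z)\big),\qquad \lambda\in[0,1]\cap\bQ.
\]
Since $z\in\cO[1/g]$, there is $\lambda_0>0$ with $D_{\lambda_0}\ge0$ near $\eta$. Let $V\subseteq Y$ be an affine neighborhood of $\eta$ on which $g$ and the coefficients of $P$ are regular, and on which $D_{\lambda_0}$ and $\dv(q)+\Delta_Y$ are effective. Take $C$ as in \eqref{e-almost} with $\varepsilon=\lambda_0v(z)/a$, and let $\Delta_V=(\Delta_Y+\pi^*C)|_V$.

If $u\in\Val_V^\circ$ and $u(\tau)<0$, then $u(z)=\deg P\cdot u(\tau)\le u(\tau)$. Thus $u(\tau)\ge\min\{0,u(z)\}$ for all $u\in\Val_V^\circ$, that is, $u(h)\ge\min\{u(D_0),u(D_1)\}$. As $A_{V,\Delta_V}>0$, we get $h\in J(D_0,D_1)$. By Lemma \ref{l-sum}, $h$ is a finite sum $\sum h_\lambda$ with $h_\lambda\in J(D_\lambda)$.

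If $\lambda\le\lambda_0$, then $D_\lambda\ge0$ on $V$, and every prime divisor $F\subset V$ satisfies
\[
\ord_F(h_\lambda)>-A_{V,\Delta_V}(F)\ge-1-\ord_F(q).
\]
So $qh_\lambda\in\cO$. If $\lambda>\lambda_0$, then
\[
v(h_\lambda)>v(h)+\tfrac{\lambda}{a}v(z)-A_{V,\Delta_V}(v)>v(h).
\]
Hence $h'=\sum_{\lambda\le\lambda_0}qh_\lambda$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-qm}]
Let $\Gamma$ be the value group of $v$, of rational rank $\rho$, and let $\Phi=v(\cO\setminus\{0\})$. By (V3) we must show that $\rho\ge\dim\cO$. View $\Gamma$ inside $\Gamma\otimes_\bZ\bR\cong\bR^\rho$, and let $\ell$ be the linear form extending the inclusion $\Gamma\subset\bR$. Let $\Sigma\subseteq\bR^\rho$ be the interior of the convex cone generated by $\Phi$, and put $\Sigma_\lambda=\Sigma\cap\{\ell<\lambda\}=\lambda\Sigma_1$ for $\lambda>0$. Since $\Phi$ generates $\Gamma$, the open cone $\Sigma$ is nonempty and meets $\Gamma$.

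Let $h=f_1/f_2$ with $f_i\in\cO$, and suppose that $v(h)\in\Sigma$. For an integer $b\gg0$, the point $bv(h)-v(f_2)$ lies in $\Sigma$, so it is a nonnegative rational combination of elements of $\Phi$. Thus $bc\,v(h)=v(f_2^cf_3)$ for some integer $c>0$ and some $0\neq f_3\in\cO$. Lemma \ref{l-lift} applies to $h$ with $g=f_2^cf_3$. We conclude that
\begin{equation}\label{e-full}
\gr_v^{v(q)+\gamma}\cO=\gr_v^{v(q)+\gamma}K(X)\cong k(v)\qquad\text{for all }\gamma\in\Sigma\cap\Gamma .
\end{equation}

The ideal $\fa_\lambda=\{f\in\cO\mid v(f)\ge\lambda\}$ is $\fm$-primary, and its colength is $\sum_{\mu<\lambda}\dim_\kappa\gr_v^\mu\cO$. So \eqref{e-full} shows that $[k(v):\kappa]$ is finite and that every $\Sigma_\lambda\cap\Gamma$ is finite. In particular $\Gamma$ has an isolated point in $\bR^\rho$, and hence it is a lattice. It also follows that the open convex set $\Sigma_1$ is bounded. Otherwise it would contain a tube of positive radius around a half-line, and $\lambda\Sigma_1$ would contain infinitely many lattice points for $\lambda\gg0$. Therefore
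\[
\mathrm{length}(\cO/\fa_\lambda)\le[k(v):\kappa]\cdot\#\big(\lambda\overline{\Sigma_1}\cap\Gamma\big)=O(\lambda^\rho).
\]
By (V2) we have $\fa_\lambda\subseteq\fm^{\lceil\lambda/A_Y(v)\rceil}$, so this length grows at least like $\lambda^{\dim\cO}$. Hence $\rho\ge\dim\cO$.
\end{proof}

\subsection{Supporting systems when \texorpdfstring{$\delta<\frac{n+1}{n}$}{delta<(n+1)/n}}

The following notion takes the place of the special complements of \cite{LXZ}.

\begin{defn}\label{d-support}
Let $v\in\Val_X^\circ$ be any valuation with $A(v)=1$. Divisors $B_1,\dots,B_k\in\cP$ form a \emph{supporting system} for $v$ if $\deg B_j<1$ and $v(B_j)=1$ for all $j$, and if there is $\theta\in(0,1)$ such that
\begin{align}
\min_ju(B_j)&\le A(u),\label{e-S1}\\
\min_ju(B_j)&\le(1-\theta)A(u)+\theta\,\frac{u(s)}{v(s)}\label{e-S2}
\end{align}
for all $u\in\Val_X^\circ$ and all sections $s$ with $v(s)>0$. By averaging the two inequalities, we may replace $\theta$ by any smaller positive number.
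\end{defn}

\begin{thm}\label{t-support}
If $\delta<\frac{n+1}{n}$ and $v$ computes $\delta$, with $A(v)=1$, then $v$ has a supporting system.
\end{thm}

For the proof, take $\pi\colon Y\to X$, $E_i$, $Z$ and $\alpha$ as in (V3), and define
\[
t(u)=\min_i\frac{u(E_i)}{\alpha_i}\qquad(u\in\Val_X^\circ).
\]

\begin{lem}\label{l-t}
\begin{enumerate}
\item For all $u\in\Val_X^\circ$ and $D\in\cP$ we have $t(u)v(D)\le u(D)$ and $t(u)\le A(u)$.
\item There are $h_1,\dots,h_k\in K(X)^\times$ with $v(h_j)>0$ such that $\min_j\frac{u(h_j)}{v(h_j)}\le t(u)$ for all $u\in\Val_X^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $t(u)>0$, so that the center $\xi$ of $u$ on $Y$ lies in $Z$. Let $y_i$ be a local equation of $E_i$ at $\xi$, and let $I_\mu\subseteq\cO_{Y,\xi}$ be generated by the monomials $y^\beta$ with $\langle\alpha,\beta\rangle\ge\mu$. Given $0\ne f\in\cO_{Y,\xi}$, take the largest $\mu$ with $f\in I_\mu$. Then $f=cy^\beta+f'$, where $\beta$ is the unique exponent of weight $\mu$ and $f'\in I_{\mu'}$ for some $\mu'>\mu$. By maximality $c\notin(y_1,\dots,y_\rho)$, so $v(c)=0$ and $v(f)=\mu$. Thus $u(f)\ge t(u)\mu=t(u)v(f)$, which proves the first inequality. Applying it to basis type divisors compatible with $v$ gives $S(u)\ge t(u)S(v)$ (compare \cite[Proposition 4.8]{BJ20}). Hence $A(u)\ge\delta S(u)\ge t(u)$.

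(2) Choose an effective divisor $G$ on $Y$, not containing $Z$, such that every $|G-E_i|$ is base point free. For each $i$, choose members $G_{i0},\dots,G_{in}$ of $|G-E_i|$ that do not contain $Z$ and have no common point. Let $h_{ij}$ be a rational function with divisor $E_i+G_{ij}-G$ on $Y$. Then $v(h_{ij})=\alpha_i$. Given $u$ and $i$, some $j$ has $u(G_{ij})=0$, and for this $j$ we get $u(h_{ij})\le u(E_i)$.
\end{proof}

\begin{lem}\label{l-limit}
Let $f\in R_p$ be a section with $p>0$, let $H=\frac1{pr}\dv(f)$, and let $\varepsilon\in(0,1)$. There is $D\in\cP$ with $\deg D\le1$ such that
\begin{enumerate}
\item $D-\frac{1-\varepsilon}{n+1}H\in\cP$;
\item the number $e:=S(v)-v(D)$ lies in $[0,\varepsilon T(v)]$;
\item $u(D)+e\,t(u)\le S(u)$ for all $u\in\Val_X^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
Take sections $s_1,\dots,s_l$ as in Lemma \ref{l-approx}, put $s_0=f$, and let $R'$ be generated by $\bar s_0,\dots,\bar s_l$. The subspace $\bar f^jR'_{m-jp}$ of $R'_m$ has dimension $\dim R'_{m-jp}$. It is spanned by the monomials $\bar s_0^{a_0}\cdots\bar s_l^{a_l}$ of degree $m$ with $a_0\ge j$. Starting from the largest $j$, we can therefore choose a monomial basis of $R'_m$ in which the exponents $a_0$ add up to at least $\sum_{j\ge1}\dim R'_{m-jp}$.

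Complete the corresponding monomials in the $s_i$ to a basis of $R_m$ compatible with $v$. Its basis type divisor has the form $D_m+D'_m$, where $D_m=\sum_ic_{i,m}\,\dv(s_i)$ comes from the monomials, and $D'_m\in\cP$ has degree at most $\varepsilon$ for $m\gg0$. Since $\deg D_m\le1$, the numbers $c_{i,m}\ge0$ are bounded. Pass to a subsequence along which $c_{i,m}\to c_i$, and put $D=\sum_ic_i\,\dv(s_i)$. Then
\[
prc_0\ge\liminf_m\frac{p}{mN_m}\sum_{j\ge1}\dim R'_{m-jp}\ge(1-\varepsilon)\int_0^1(1-x)^n\,dx=\frac{1-\varepsilon}{n+1},
\]
which gives (1). By compatibility, $v(D'_m)=S_m(v)-v(D_m)$ tends to $e$, which gives (2). Finally, Lemma \ref{l-t}(1) shows that
\[
S_m(u)\ge u(D_m)+u(D_m')\ge u(D_m)+t(u)v(D'_m),
\]
and (3) follows in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-support}]
Let $h_1,\dots,h_k$ be as in Lemma \ref{l-t}(2). As $L$ is ample, for $p\gg0$ there are sections $f_0,f_1\in R_p$ with $v(f_0)=0$ and $f_1h_j\in R_p$ for all $j$. Put $H_i=\frac1{pr}\dv(f_i)$. Since $\delta<\frac{n+1}n$, we can fix an integer $a\ge2$ such that $b=1-\frac1a$ satisfies
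\[
\delta\Big(1-\frac{b^2}{n+1}\Big)<1.
\]

Let $0<\theta\le\frac1a$. Apply Lemma \ref{l-limit} with $\varepsilon=\theta$ and $f=f_0^{a-1}f_1$, for which $H=bH_0+\frac1aH_1$. With the resulting $D$ and $e$, set
\[
B=(1-\theta)\,\delta\Big(D-\frac{b^2}{n+1}H_0\Big).
\]
Then $\deg B<1$ and $B-cH_1\in\cP$, where $c=\frac{\delta b^2}{a(n+1)}$ does not depend on $\theta$. Since $v(H_0)=0$ and $\delta S(v)=1$, we have
\[
e':=1-v(B)=\theta+(1-\theta)\delta e,\qquad\text{so}\qquad 0<e'\le\theta\,(1+\delta T(v)).
\]
Fix $\theta$ so small that $e'/v(h_j)\le c/(pr)$ for all $j$, and define
\[
B_j=B+\frac{e'}{v(h_j)}\big(\dv(f_1h_j)-\dv(f_1)\big).
\]
Then $B_j\in\cP$, $\deg B_j=\deg B<1$ and $v(B_j)=1$. For $u\in\Val_X^\circ$, Lemmas \ref{l-t}(2) and \ref{l-limit}(3) and the inequality $\delta S(u)\le A(u)$ give
\begin{align*}
\min_ju(B_j)\le u(B)+e't(u)&\le(1-\theta)\,\delta\big(u(D)+e\,t(u)\big)+\theta\,t(u)\\
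&\le(1-\theta)A(u)+\theta\,t(u).
\end{align*}
Both \eqref{e-S1} and \eqref{e-S2} now follow from Lemma \ref{l-t}(1).
\end{proof}

\section{Finite generation}\label{s-fg}

We now turn to the main theorem.

\begin{thm}\label{t-fg}
If $\delta<\frac{n+1}n$ and $v$ computes $\delta$, then $\gr_vR$ is finitely generated.
\end{thm}

The results of Section \ref{s-min} reduce it to the following criterion.

\begin{thm}\label{t-criterion}
Let $v$ be a quasi-monomial valuation with $A(v)=1$ that has a supporting system $B_1,\dots,B_k$. Then $\gr_vR$ is finitely generated.
\end{thm}

Write $v=v_\alpha$ as in (V3). Fix an open convex cone $U\subseteq\bR^\rho_{>0}$ containing $\alpha$ on which all the functions $\gamma\mapsto v_\gamma(B_j)$ are linear. Given a decomposition $\alpha=\gamma_1+\dots+\gamma_l$ with $\gamma_i\in U$, put
\[
w_i=v_{\gamma_i},\qquad\sigma(s)=\sum_{i=1}^lw_i(s).
\]
Superadditivity gives $\sigma(s)\le v(s)$ for every section $s$. By linearity, every convex combination $B$ of the $B_j$ satisfies
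\begin{equation}\label{e-linear}
\sum_iw_i(B)=v(B)=1=A(v)=\sum_iA(w_i).
\end{equation}

\begin{prop}\label{p-span}
For all $m$ and $\lambda$, the space $\cF_v^\lambda R_m$ is spanned by the sections $s\in R_m$ with $\sigma(s)\ge\lambda$.
\end{prop}

\begin{proof}
It suffices to show that every section $s\in R_m$ is a sum of sections on which $\sigma$ is at least $v(s)$. Since $\sigma$ takes finitely many values on $R_m\setminus\{0\}$, we may use descending induction on $\sigma(s)$.

There is nothing to prove if $\sigma(s)=v(s)$. Suppose that $\sigma(s)<v(s)$, so that $v(s)>0$. Take $\theta$ in \eqref{e-S2} so small that $\deg B_j\le1-\theta$ for all $j$ and
\[
\varepsilon:=\frac{\theta}{(1-\theta)v(s)}<1.
\]
The divisors $D_j=\frac1{1-\theta}B_j+(1-\varepsilon)\,\dv(s)$ lie in $\cP$ and have degree at most $mr+1$. Inequality \eqref{e-S2} says precisely that $\min_ju(D_j)\le A(u)+u(s)$. By Corollary \ref{c-sum}, $s$ is a sum of sections $s'\in R_m$, each satisfying
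\[
u(s')\ge(1-\varepsilon)u(s)+\frac{u(B)}{1-\theta}-A(u)\qquad\text{for all }u\in\Val_X^\circ,
\]
where $B$ is a convex combination of the $B_j$ depending on $s'$.

We use this inequality once for $u=v$, and once summed over $u=w_1,\dots,w_l$. In view of \eqref{e-linear} and the identity $\frac1{1-\theta}-1=\varepsilon v(s)$, we obtain
\[
v(s')\ge v(s)\qquad\text{and}\qquad\sigma(s')\ge(1-\varepsilon)\sigma(s)+\varepsilon v(s)>\sigma(s).
\]
In particular this case does not occur when $\sigma(s)$ is maximal. By induction, each $s'$ is a sum of sections on which $\sigma$ is at least $v(s')\ge v(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-criterion}]
Since $U$ is open, we can choose the decomposition of $\alpha$ so that the $\gamma_i$ lie on distinct rational rays. Then $w_i=c_i\,\ord_{F_i}$ for distinct prime divisors $F_i$ over $X$ and real numbers $c_i>0$.

By \eqref{e-S1}, Corollary \ref{c-sum} applies with $m=0$, $s=1$ and $D_j=B_j$. It gives a convex combination $B$ of the $B_j$ with $u(B)\le A(u)$ for all $u$. Then \eqref{e-linear} forces $\ord_{F_i}(B)=A(F_i)$ for every $i$. Write $B$ as a positive combination of divisors of sections, and lower each coefficient slightly to a rational number. The resulting $\bQ$-divisor $B^-$ makes $(X,\Delta+B^-)$ a log Fano pair with $A_{X,\Delta+B^-}(F_i)<1$. Hence the algebra $\cR$ of Theorem \ref{t-BCHM} is finitely generated.

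Since $v\ge\sigma$, we have $\cR_{m,a}\subseteq\cF_v^{\langle c,a\rangle}R_m$. The maps $\cR_{m,a}\to\gr_v^{\langle c,a\rangle}R_m$ define a ring homomorphism $\cR\to\gr_vR$. By Proposition \ref{p-span}, the space $\gr_v^\lambda R_m$ is spanned by the classes of sections $s$ with $\sigma(s)\ge\lambda$. If $\sigma(s)>\lambda$, the class is zero. If $\sigma(s)=\lambda$, it is the image of $s\in\cR_{m,a}$, where $a_i=\ord_{F_i}(s)$. So the homomorphism is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-fg}]
Rescaling $v$ does not change the ring $\gr_vR$, so we may assume $A(v)=1$. By Theorems \ref{t-qm} and \ref{t-support}, $v$ is quasi-monomial and has a supporting system. Now apply Theorem \ref{t-criterion}.
\end{proof}

\section{An application}

Proposition \ref{p-span} also shows that the valuations near $v$ are minimizers, which recovers the existence of divisorial minimizers near $v$ from \cite[Section 5.1]{LXZ}.

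\begin{cor}\label{c-div}
Assume that $\delta<\frac{n+1}n$ and that $v=v_\alpha$ computes $\delta$, with $A(v)=1$. Let $U$ be as in Section \ref{s-fg}. Then $v_\gamma$ computes $\delta$ for every $\gamma\in U$. In particular, a divisorial valuation computes $\delta$.
\end{cor}

\begin{proof}
After scaling $\gamma$ down we may assume that $\gamma'=\alpha-\gamma$ lies in $U$. We use the decomposition $\alpha=\gamma+\gamma'$. Any two filtrations of a finite dimensional vector space have a common compatible basis (see \cite[Lemma 3.1]{AZ22}), so we can choose a basis $(s_i)$ of $R_m$ compatible with both $v_\gamma$ and $v_{\gamma'}$. Every $s_i$ that occurs in the expansion of a section $s$ has $\sigma(s_i)\ge\sigma(s)$. By Proposition \ref{p-span}, $\cF_v^\lambda R_m$ is therefore spanned by the $s_i$ with $\sigma(s_i)\ge\lambda$. It follows that $S_m(v)=S_m(v_\gamma)+S_m(v_{\gamma'})$. Letting $m\to\infty$, we get
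\[
0=A(v)-\delta S(v)=\big(A(v_\gamma)-\delta S(v_\gamma)\big)+\big(A(v_{\gamma'})-\delta S(v_{\gamma'})\big).
\]
Both terms on the right are nonnegative, so both vanish.
\end{proof}

\end{document}
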